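\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4}

\def\Zm{{\mathbb Z}^-}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\L{{\mathcal L}}
\def\N{{\mathcal N}}
\def\V{{\mathcal V}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\disp}{disp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{The accelerations which make a filtration standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vershik's lacunary isomorphism theorem says that a filtration in discrete negative time with trivial tail is standard along some subsequence. We determine all the possibilities for the family of these subsequences. The answer is expressed with trees of time intervals whose width grows at most like a tower of exponentials. It shows that only the obvious restrictions apply to subsequences of at most tower growth, and that a new restriction appears beyond this growth. We also prove that an $(r_n)$-adic filtration at the threshold of standardness exists if and only if $r_n\to\infty$. In particular, no dyadic filtration is at the threshold.
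\end{abstract}

\section{Introduction}

The filtrations $\F=(\F_n)_{n\le0}$ in this paper are indexed by the set $\Zm$ of nonpositive integers. Their $\sigma$-fields are complete and essentially separable. A filtration is \emph{Kolmogorovian} if $\bigcap_n\F_n$ is trivial. It is of \emph{product type} if it is generated by a sequence of independent random variables, and \emph{standard} if it can be immersed in a filtration of product type. It is \emph{$(r_n)$-adic} if each $\F_n$ is obtained from $\F_{n-1}$ by adding an independent random variable, called an innovation, which is uniform on $r_n\ge2$ points. Standard filtrations are Kolmogorovian. Vershik~\cite{V95} discovered that the converse fails, even in the dyadic case $r_n=2$.

For every infinite set $Q\subset\Zm$, write $\F_Q=(\F_n)_{n\in Q}$ for the accelerated filtration, and set
$$\N(\F)=\{Q\subset\Zm \text{ infinite}\ :\ \F_Q\text{ is not standard}\}.$$
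This family is an isomorphism invariant of $\F$. It is stable under taking supersets and under finite modifications. By the lacunary isomorphism theorem~\cite{V68,ES}, if $\F$ is Kolmogorovian then some infinite set lies outside $\N(\F)$. That theorem does not say which sets do. Vershik's scale of an automorphism~\cite{V73} is an invariant of the same kind.

The family $\N(\F)$ has been computed for a few classes of filtrations. The main one comes from split-word processes~\cite{V95,Smo,L04}. If the word at time $n$ has length $\ell_n$, then $Q=\{q_1>q_2>\cdots\}$ belongs to $\N(\F)$ exactly when
$$\sum_k\frac{\ln(\ell_{q_{k+1}}/\ell_{q_k})}{\ell_{q_k}}<\infty.$$
This criterion was completed by Heicklen~\cite{Hei} and by Ceillier~\cite{Cei}. From it, Ceillier obtained a filtration \emph{at the threshold of standardness}, which means that $\N(\F)$ consists exactly of the cofinite sets. Ceillier and Leuridan~\cite{CL} then asked how much acceleration a non standard filtration may require. They exhibited several other families $\N(\F)$, using split words and a construction of Tsirelson.

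We solve the general problem behind these examples: which families are of the form $\N(\F)$?

\subsection{Results}

Set $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$. All intervals are intervals of integers.

\begin{definition}[Tower trees]
A tower tree is a rooted tree $T$ in which each vertex $v$ other than the root carries a nonempty finite interval $I_v=[a_v,b_v]\subset\Zm$, and which has the following properties.
\begin{itemize}
\item If $w$ is a child of a vertex $v$ other than the root, then $b_w<a_v$.
\item For some integer $C\ge0$ and every $k$, at most $\tow(k+C)$ vertices have depth $k$.
\end{itemize}
We denote by $\N(T)$ the family of the sets $Q\subset\Zm$ for which there is an infinite branch $(v_k)$ of $T$ such that $Q$ meets $I_{v_k}$ for all large $k$.
\end{definition}

\begin{theorem}\label{thA}
For a family $\N$ of infinite subsets of $\Zm$, the following statements are equivalent.
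\begin{enumerate}
\item There is a Kolmogorovian filtration $\F$ such that $\N=\N(\F)$.
\item There are tower trees $T_1,T_2,\ldots$ such that $\N=\bigcup_i\N(T_i)$.
\item There is a Kolmogorovian filtration $\F$, which is $(r_n)$-adic for some powers of two $r_n$, such that $\F_Q$ is non standard for $Q\in\N$ and of product type for every infinite $Q\notin\N$.
\end{enumerate}
\end{theorem}

The implication $1\Rightarrow2$ is a structure theorem for arbitrary Kolmogorovian filtrations. It follows from a regularity lemma, proved in section~\ref{S3}. It contains the lacunary theorem: choose $q_k$ earlier than all the intervals of depth at most $2k$ in $T_1,\ldots,T_k$. The implication $2\Rightarrow3$ is proved in section~\ref{S4} by an explicit construction, and $3\Rightarrow1$ is obvious.

The trees disappear from the statement when one disregards extremely sparse sets. Call $Q=\{q_1>q_2>\cdots\}$ \emph{moderate} if, for some $C$, one has $|q_k|\le\tow(k+C)$ for all $k$. Subsets of $\Zm$ are given the product topology of $\{0,1\}^{\Zm}$.

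\begin{corollary}\label{coA}
A family $\N$ of moderate sets is the family of the moderate members of some $\N(\F)$, with $\F$ Kolmogorovian, if and only if $\N$ is an $F_\sigma$ which is stable under taking supersets and under finite modifications. In this case one can choose $\F$ with $\N(\F)=\N$.
\end{corollary}

One could expect the same description without the word `moderate'. This is false, and the next statement locates the boundary exactly.

\begin{corollary}\label{coB}
Let $M_1,M_2,\ldots$ be nonempty finite sets of even negative integers such that $\max M_{k+1}<\min M_k$. The following statements are equivalent.
\begin{enumerate}
\item Some filtration is standard along the odd integers and non standard along every set which meets all the sets $M_k$.
\item For some $C$, one has $\#M_k\le\tow(k+C)$ for infinitely many $k$.
\end{enumerate}
\end{corollary}

In theorem~\ref{thA}, the sequence $(r_n)$ depends on $\N$. We do not have a description of all the families $\N(\F)$ when $(r_n)$ is prescribed. We do settle this question for the threshold of standardness, which Ceillier reached with a sequence $(r_n)$ of tower growth.

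\begin{theorem}\label{thB}
\begin{enumerate}
\item There is an $(r_n)$-adic filtration at the threshold of standardness if and only if $r_n\to\infty$ as $n\to-\infty$.
\item Let $(g_n)_{n\le0}$ be positive integers. There is a non standard dyadic filtration which is standard along every infinite set disjoint from infinitely many of the intervals $(n-g_n,n]$ if and only if $g_n\to\infty$ as $n\to-\infty$.
\end{enumerate}
\end{theorem}

In particular, every non standard dyadic filtration remains non standard after the omission of some infinite set of instants. Theorem~\ref{thB} is proved in section~\ref{S5}.

Several ideas are borrowed. The compactness of the spaces of iterated conditional laws underlies Vershik's theory~\cite{V95,ES}. We combine it with an energy increment argument, as in Szemer\'edi's regularity lemma~\cite{Sze}. Our constructions descend from the finite field `bricks' of Tsirelson and of Ceillier and Leuridan, both presented in~\cite{CL}, which force a disagreement between two copies of a process to persist. Shortening a word by evaluating a polynomial at a random point is a classical form of universal hashing~\cite{CW}.

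\subsection{Examples}

We first deduce the corollaries from theorem~\ref{thA}.

\begin{proof}[Proof of corollary~\ref{coA}]
The infinite branches of a tower tree form a compact space. Hence, for each $j$, the sets $Q$ which meet all the intervals of depth at least $j$ of some infinite branch form a closed family. Thus $\N(\F)$ is an $F_\sigma$. The moderate sets also form an $F_\sigma$, which is stable under taking supersets and under finite modifications. So the conditions are necessary.

Conversely, write $\N=\bigcup_iK_i$ with $K_i$ closed. Let $K_{i,C}$ be the closed family of the sets in $K_i$ which are moderate with constant $C$. Let $T_{i,C}$ be the tree of the initial segments $(q_1,\ldots,q_k)$ of the members of $K_{i,C}$, where such a vertex carries the interval $\{q_k\}$. Its width at depth $k$ is at most $2^{\tow(k+C)+1}\le\tow(k+C+2)$. Its infinite branches are the members of $K_{i,C}$. The two stability properties give $\N=\bigcup_{i,C}\N(T_{i,C})$.
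\end{proof}

\begin{proof}[Proof of corollary~\ref{coB}]
Assume 2. If $\#M_k\le\tow(k+C)$, give each vertex of depth $k-1$ one child for each singleton of $M_k$. Otherwise give it a single child, carrying $[\min M_k,\max M_k]$. The width at depth $k$ is at most $\prod_{j\le k}\tow(j+C)\le\tow(k+C+1)$, so we get a tower tree $T$. Every set which meets all the $M_k$ is in $\N(T)$. The set of odd integers is not, since every infinite branch carries infinitely many even singletons. This proves 1.

Now assume that 1 holds and 2 fails. The filtration is Kolmogorovian, so theorem~\ref{thA} provides trees $T_i$. Let $B_{k,c}$ be the set of the right endpoints of the intervals of depth at most $k+c$ in $T_1,\ldots,T_c$. For each $c$ there is a constant $C$ such that $\#B_{k,c}\le\tow(k+C)$ for all $k$. Hence $M_k\not\subset B_{k,c}$ for large $k$. Since $B_{k,c}$ increases with $c$, one can choose $q_k\in M_k$ so that, for every $c$, one has $q_k\notin B_{k,c}$ for all large $k$.

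The set $\{q_1,q_2,\ldots\}$ belongs to some $\N(T_i)$. So there is a branch $(v_l)$ with $q_{k(l)}\in I_{v_l}$ for all $l\ge j$, say. The sequence $k(l)$ is strictly increasing, hence $l\le k(l)+j$. Taking $c=\max(i,j)$, we see that $q_{k(l)}<b_{v_l}$ for large $l$. Then $I_{v_l}$ contains the odd integer $q_{k(l)}+1$. Thus the set of odd integers is in $\N(T_i)$, a contradiction.
\end{proof}

\begin{example}[Prescribed transitions]
For each of the following properties, there is a filtration $\F$ such that $\F_Q$ is non standard exactly when $Q$ has this property:
\begin{itemize}
\item $Q$ has bounded gaps;
\item $Q$ has positive lower density;
\item $-p\in Q$ for all but finitely many primes $p$;
\item $\sum_{n\notin Q}\alpha_n<\infty$ and $Q$ omits only finitely many pairs of consecutive integers, for given numbers $\alpha_n\ge0$.
\end{itemize}
\end{example}

All four families satisfy the conditions of corollary~\ref{coA}. The last one is that of \cite[Theorem~1]{CL}.

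\begin{example}[Stationary processes]
A family as in theorem~\ref{thA} comes from the natural filtration of a stationary process, with values in a Polish space, if and only if it is invariant under translations. In particular, every set $D$ of positive integers which is stable under taking multiples is equal to $\{d: (\G_{dn})_{n\le0}\text{ is standard}\}$ for the filtration $\G$ of some stationary process.
\end{example}

\begin{proof}
Invariance is clearly necessary. Conversely, suppose that $\N(\F)$ is invariant. Set $\F_m=\F_0$ for $m>0$, and let $\zeta_m$ be a real random variable which generates $\F_m$. Take independent copies $\zeta^j$, $j\in\mathbb Z$, of the process $\zeta$, with filtrations $\F^j$. The process $X_n=(\zeta^{n-m}_m)_{m\in\mathbb Z}$ is stationary, and its filtration is $\G_n=\bigvee_j\F^j_{n-j}$. A countable independent product is standard if and only if its factors are. Hence $\N(\G)=\N(\F)$.

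For the last statement, apply corollary~\ref{coA} to the sets which contain all but finitely many negative elements of a residue class modulo some $d\notin D$.
\end{proof}

\section{Vershik's criterion and tools}\label{S2}

\subsection{Iterated conditional laws}

If $(E,\rho)$ is a compact metric space, so is the space of probability measures on $E$, with the Kantorovich distance
$$\rho(\mu,\mu')=\min\Big\{\int\rho\,d\lambda\ :\ \lambda\text{ is a coupling of }\mu\text{ and }\mu'\Big\}.$$
We use the letter $\rho$ for all these distances. Let $Z$ be an $\F_0$-measurable random variable with values in $E$. Set
$$\pi_tZ=\L(Z|\F_t),\qquad \disp Z=\E[\rho(Z,Z')],$$
where $Z'$ is an independent copy of $Z$. Using product couplings, one sees that $\disp\pi_tZ\le\disp Z$.

\begin{definition}[Dispersion along a set of instants]
For a finite set $Q=\{q_1>\cdots>q_k\}$, set $\delta(Z,Q)=\disp(\pi_{q_k}\cdots\pi_{q_1}Z)$. For an infinite set $Q$, let $\delta(Z,Q)$ be the nonincreasing limit of $\delta(Z,Q\cap[n,0])$ as $n\to-\infty$.
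\end{definition}

Thus $\delta(Z,Q)\le\delta(Z,\emptyset)=\disp Z$, and
\begin{equation}\label{peel}
\delta(Z,Q)=\delta(\pi_tZ,Q\setminus\{t\})\qquad\text{if }t=\max Q.
\end{equation}

\begin{lemma}[Comparison]\label{comp}
Let $Z$ and $Z^*$ take values in compact metric spaces, and let $Q\subset\Zm$.
\begin{enumerate}
\item Let $c>0$ and let $\varphi$ be a bounded random variable. Assume that, for all $\omega,\omega'$ outside a null set,
$$c\,\rho(Z(\omega),Z(\omega'))\le\rho(Z^*(\omega),Z^*(\omega'))+\varphi(\omega)+\varphi(\omega').$$
Then $c\,\delta(Z,Q)\le\delta(Z^*,Q)+2\E[\varphi]$.
\item If the two spaces are the same, $|\delta(Z,Q)-\delta(Z^*,Q)|\le2\E[\rho(Z,Z^*)]$.
\item If $Z$ is $\F_t$-measurable, $\delta(Z,Q)=\delta(Z,Q\cap(-\infty,t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in 1 holds between any two points of the support of the law of $(Z,Z^*,\varphi)$. Almost surely, the conditional law of this triple given $\F_t$ is carried by that support. Given two such conditional laws, extend an optimal coupling of their $Z^*$-marginals to a coupling of the laws themselves, and integrate the inequality. This shows that $(\pi_tZ,\pi_tZ^*,\E[\varphi|\F_t])$ satisfies the same hypothesis. Iterating, and then averaging over independent $\omega$ and $\omega'$, gives 1.

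Statement 2 is the case $c=1$, $\varphi=\rho(Z,Z^*)$. For 3, if $s\ge t$ then $\pi_sZ$ is the Dirac mass at $Z$, which is an isometric image of $Z$. So 1 and \eqref{peel} allow us to remove the instants $s\ge t$ one at a time.
\end{proof}

\subsection{Criteria for standardness}

A filtration is immersed in a larger one if its martingales remain martingales in the larger one. We call \emph{joining} of $\F$ a pair $(\F',\F'')$ of isomorphic copies of $\F$, both immersed in $\F'\vee\F''$, such that $\F'_{n_0}$ and $\F''_{n_0}$ are independent for some $n_0$. The copies of a random variable $Y$ are written $Y'$ and $Y''$. We shall use immersion in the following form: if an $\F_0$-measurable variable $U$ is independent of $\F_t$, then $U'$ is independent of $\F'_t\vee\F''_t$.

\begin{theorem}[Vershik~\cite{V95}, \'Emery and Schachermayer~\cite{ES}; see also~\cite{L11}]\label{crit}
The following statements are equivalent.
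\begin{itemize}
\item The filtration $\F$ is standard.
\item (Vershik's criterion.) One has $\delta(Y,\Zm)=0$ for every $\F_0$-measurable $Y$ with values in a compact metric space.
\item (I-cosiness.) For every $\F_0$-measurable $Y$ with finitely many values and every $\eps>0$, there is a joining in which $\P[Y'\ne Y'']<\eps$.
\end{itemize}
\end{theorem}

By \eqref{peel}, $\F_Q$ is standard if and only if $\delta(Y,Q)=0$ for every $\F_0$-measurable $Y$ with values in a compact metric space. The same identity shows that adding finitely many instants to $Q$ preserves standardness. Removing instants preserves it too, by the definition of standardness.

Fix a countable algebra which generates $\F_0$. Let $\mathcal Y$ be the countable set of the integer valued simple functions of this algebra, the range of each being given the discrete distance. By lemma~\ref{comp},
\begin{equation}\label{test}
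Q\in\N(\F)\quad\Longleftrightarrow\quad\delta(Y,Q)>0\text{ for some }Y\in\mathcal Y.
\end{equation}

\section{From filtrations to trees}\label{S3}

\subsection{Statement of the regularity lemma}

\begin{proposition}[Regularity lemma]\label{reg}
Let $\F$ be Kolmogorovian, $Y\in\mathcal Y$ and $\eps>0$. There is a tower tree $T(Y,\eps)$ with the following properties.
\begin{enumerate}
\item Every infinite set $Q$ with $\delta(Y,Q)>3\eps$ meets all the intervals of some infinite branch.
\item If $Q$ is formed by choosing one instant in each interval of an infinite branch, in any way, then $\delta(Y,Q)\ge\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of $1\Rightarrow2$ in theorem~\ref{thA}]
Consider the trees $T(Y,1/j)$ for $Y\in\mathcal Y$ and $j\ge1$. By \eqref{test} and property 1, every member of $\N(\F)$ belongs to $\N(T)$ for one of them. Conversely, let $Q\in\N(T(Y,1/j))$. After the addition of finitely many instants, $Q$ contains a set as in property 2. Hence $Q\in\N(\F)$.
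\end{proof}

\subsection{Proof of the regularity lemma}

Choose an integer $N_0\ge\max(5,8/\eps)$ which is at least the number of values of $Y$, and set $N_{k+1}=2^{N_k^2}$. Then $\sum_k4/N_k\le\eps$. There are three steps.

\paragraph{First step: construction of a tree}\ \\
We build a tree in which each vertex $v$ of depth $k$ also carries an $\F_{a_v}$-measurable random variable $Z_v$. This variable takes values in a metric space $E_v$ which has at most $N_k$ points and diameter at most $1$. At the root we take $Z_v=Y$ and $a_v=1$, with the convention $\F_1=\F_0$.

Suppose that $v$ has been built, at depth $k$. The function
$$e(t)=\E\Big[\sum_{x\in E_v}\P[Z_v=x|\F_t]^2\Big]$$
is nondecreasing, with values in $[0,1]$. The level sets of $\lfloor N_k^3e(t)\rfloor$ cut $(-\infty,a_v)$ into one infinite interval and at most $N_k^3$ finite intervals. If $s\le t$ lie in the same interval, the Cauchy--Schwarz inequality and the orthogonality of martingale increments give
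\begin{equation}\label{flat}
\begin{split}
\E[\rho(\pi_sZ_v,\pi_tZ_v)]&\le\E\Big[\sum_{x\in E_v}\big|\P[Z_v=x|\F_t]-\P[Z_v=x|\F_s]\big|\Big]\\
&\le\sqrt{N_k(e(t)-e(s))}\le1/N_k.
\end{split}
\end{equation}

Give $v$ one child $w$ for each of the finite intervals, and let $I_w$ be that interval. Let $E_w$ be the set of probability measures on $E_v$ whose masses are multiples of $N_k^{-2}$. It has at most $(N_k^2+1)^{N_k}\le N_{k+1}$ points. Rounding down all masses but one shows that every probability measure on $E_v$ is within distance $1/N_k$ of $E_w$. Let $Z_w$ be a point of $E_w$ nearest to $\pi_{a_w}Z_v$, ties being broken by a fixed order.

By induction there are at most $N_k$ vertices of depth $k$, because $N_k^4\le N_{k+1}$. Moreover $N_{k+1}^3\le2^{N_k^3}$. So $N_k^3\le\tow(k+C)$ for all $k$ as soon as $N_0^3\le\tow(C)$, and we have built a tower tree.

\paragraph{Second step: reading a set of instants along the tree}\ \\
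Let $v$ have depth $k$, let $Q$ be a nonempty subset of $(-\infty,a_v)$, and set $t=\max Q$.

Suppose that $t\in I_w$ for a child $w$ of $v$. Then $\E[\rho(\pi_tZ_v,Z_w)]\le2/N_k$ by \eqref{flat}. Using \eqref{peel} and statements 2 and 3 of lemma~\ref{comp}, we get
\begin{equation}\label{child}
\big|\delta(Z_v,Q)-\delta(Z_w,Q\cap(-\infty,a_w))\big|\le4/N_k.
\end{equation}

Otherwise $t$ lies in the infinite interval. Since $\F$ is Kolmogorovian, $\pi_sZ_v$ tends to the law of $Z_v$ as $s\to-\infty$. By \eqref{flat}, the mean distance from $\pi_tZ_v$ to this constant is at most $1/N_k$. Hence
\begin{equation}\label{leaf}
\delta(Z_v,Q)\le\disp\pi_tZ_v\le2/N_k.
\end{equation}

\paragraph{Third step: pruning}\ \\
Remove every vertex $v$ other than the root such that $\disp Z_v<2\eps$, together with its descendants. Call $T(Y,\eps)$ the remaining tree.

Let $Q$ be infinite, with $\delta(Y,Q)>3\eps$. Starting from the root $v_0$, we construct vertices $v_k$ such that
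$$\delta(Z_{v_k},Q\cap(-\infty,a_{v_k}))\ge\delta(Y,Q)-\sum_{j<k}4/N_j>2\eps.$$
Given $v_k$, inequality \eqref{leaf} shows that the largest element of $Q\cap(-\infty,a_{v_k})$ lies in the interval of a child $v_{k+1}$. Inequality \eqref{child} then gives the bound for $v_{k+1}$. Since $\disp Z_{v_k}>2\eps$ for all $k$, this branch survives the pruning. This proves property 1.

Finally, let $t_k\in I_{v_k}$ along an infinite branch of $T(Y,\eps)$. Applying \eqref{child} $k$ times gives
$$\delta(Y,\{t_1,\ldots,t_k\})\ge\disp Z_{v_k}-\eps\ge\eps.$$
Letting $k\to\infty$ proves property 2.\hfill$\square$

\section{From trees to filtrations}\label{S4}

In this section we prove $2\Rightarrow3$ in theorem~\ref{thA}. To a binary word $x=(x_1,\ldots,x_d)$ we associate the polynomial
$$P_x(u)=\sum_{j=1}^dx_ju^j,$$
which can be evaluated in any field. If $x\ne x'$ have length $d$, then $P_x-P_{x'}$ is not a constant polynomial. So it takes each value at most $d$ times. The elements of a field of size $2^m$ are identified with binary words of length $m$.

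\subsection{Construction of the filtration}

Let $T_1,T_2,\ldots$ be tower trees, with constants $C_1,C_2,\ldots$ Let $\V$ be the disjoint union over $i$ of the vertices of $T_i$ of depth at least $i+1$. A vertex $v$ of depth $k$ has $b_v\le1-k$. Therefore $b_v\le-1$ on $\V$, and for each $n$ only finitely many $v\in\V$ satisfy $b_v\ge n$.

If $v\in\V$ has depth $k$ in $T_i$, set $\tau=\tow(k+1+C_i)$ and let $K_v$ be the field with $\tau^3$ elements. Take independent random variables
$$X_v=(U_v,W_v),\quad v\in\V,$$
with $X_v$ uniform on $K_v^2$. The vertex $v$ has at most $\tau$ children $w$, and each $X_w$ is a word of length $6\tau$. Let $x(v)$ be the concatenation of these words in a fixed order, and let $d_v$ be its length. Then
\begin{equation}\label{deg}
d_v/\#K_v\le6/\tau\le6/\tow(k+1).
\end{equation}
This is where the bound on the width is used. Set
$$V_v=W_v-P_{x(v)}(U_v).$$
The filtration will reveal $V_v$ at time $a_v$ and $U_v$ at time $b_v+1$. Thus, during $I_v$, one knows a curve which contains the point $X_v$, but one does not know the point.

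Take also independent fair coins $(\xi_n)_{n\le0}$, independent of the $X_v$, whose only role is to ensure that $r_n\ge2$. Define
$$\F_n=\sigma(X_v:b_v<n)\vee\sigma(V_v:a_v\le n)\vee\sigma(\xi_m:m\le n).$$

\begin{lemma}[Change of variables]\label{tri}
Let $A\subset\V$. Set $\tilde X_v=(U_v,V_v)$ for $v\in A$, and $\tilde X_v=X_v$ for $v\notin A$. Then the variables $\tilde X_v$ are independent and uniform.
\end{lemma}

\begin{proof}
Given finitely many vertices, pick one of minimal depth, say $v$. The variables $\tilde X_w$ of the other given vertices, and the word $x(v)$, are functions of $(X_w)_{w\ne v}$. Conditionally on this family, $\tilde X_v$ is a bijective image of $X_v$, so it is uniform. Induction on the number of vertices ends the proof.
\end{proof}

\begin{lemma}
The filtration $\F$ is Kolmogorovian, and it is $(r_n)$-adic for some powers of two $r_n$.
\end{lemma}

\begin{proof}
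One has $\F_n\subset\sigma(X_v:a_v\le n)\vee\sigma(\xi_m:m\le n)$. So Kolmogorov's zero-one law gives the first statement.

Consider the finite family formed by $\xi_n$, the $V_v$ with $a_v=n$, and the $U_v$ with $b_v=n-1$. If $b_v=n-1$, then $V_v$ and $x(v)$ are $\F_{n-1}$-measurable, and together with $U_v$ they determine $X_v$. So this family and $\F_{n-1}$ generate $\F_n$.

Let $A=\{v:b_v\ge n-1\}$. The $\sigma$-field $\F_{n-1}$ is generated by the coins before time $n$, the $X_v$ with $v\notin A$, and the $V_v$ with $v\in A$ and $a_v<n$. By lemma~\ref{tri}, our family is uniform and independent of $\F_{n-1}$.
\end{proof}

\subsection{Construction of generating innovations}

Let $Q$ be an infinite set outside $\bigcup_i\N(T_i)$, and let $A=\{v\in\V:I_v\cap Q\ne\emptyset\}$. We give dates to some random variables:
\begin{itemize}
\item for $v\in A$, the variable $V_v$ has date $a_v$ and $U_v$ has date $b_v+1$;
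\item for $v\notin A$, the variable $X_v$ has date $b_v+1$;
\item the coin $\xi_m$ has date $m$.
\end{itemize}
These variables are independent by lemma~\ref{tri}. For $q\in Q$, let $\G_q\subset\F_q$ be generated by those whose date is at most $q$. The filtration $(\G_q)_{q\in Q}$ is of product type. We show that $\G_q=\F_q$.

Suppose that some $X_v$ with $b_v<q$ is not $\G_q$-measurable. Then $v\in A$, and $U_v$ and $V_v$ are $\G_q$-measurable. So $X_w$ is not $\G_q$-measurable for some child $w$ of $v$, and $b_w<q$. Repeating the argument produces an infinite branch whose intervals all meet $Q$ from $v$ onwards. This contradicts the choice of $Q$.

Now consider $V_v$ with $a_v\le q$. If $v\in A$, it is $\G_q$-measurable by definition. If $v\notin A$, then $q\notin I_v$, so $b_v<q$. In this case $X_v$ and $x(v)$ are $\G_q$-measurable, hence so is $V_v$. Therefore $\F_Q$ is of product type.

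\subsection{Negation of the I-cosiness criterion}

Let $Q\in\N(T_i)$. Take a branch $(v_k)$ of $T_i$ and instants $t_k\in Q\cap I_{v_k}$ for $k\ge j$. Increase $j$ so that $j>i$, $b_{v_j}<\max Q$ and $\sum_{k\ge j}6/\tow(k+1)\le1/2$. Consider any joining of $\F_Q$, and set
$$p_k=\P[X'_{v_k}=X''_{v_k}],\qquad k\ge j.$$
For large $k$ the two copies of $X_{v_k}$ are independent, so $p_k\to0$.

Fix $k\ge j$ and write $v=v_k$. If $X'_v=X''_v$, then $U'_v$ solves the equation
$$P_{x'(v)}(u)-P_{x''(v)}(u)=V''_v-V'_v.$$
The coefficients of this equation are measurable for $\F'_{t_k}\vee\F''_{t_k}$, because $t_k\ge a_v$. The variable $U'_v$ is uniform and independent of this $\sigma$-field, because $t_k\le b_v$. When $X'_{v_{k+1}}\ne X''_{v_{k+1}}$, the words $x'(v)$ and $x''(v)$ differ, and the equation has at most $d_v$ solutions. By \eqref{deg},
$$p_k\le p_{k+1}+6/\tow(k+1).$$
Hence $p_j\le1/2$ in every joining, and $\F_Q$ is not I-cosy. The proof of theorem~\ref{thA} is complete.\hfill$\square$

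\section{The threshold of standardness}\label{S5}

\subsection{Omitting one remote interval}

For an interval $J=[a,b]$, set $r_J=r_ar_{a+1}\cdots r_b$.

\begin{lemma}\label{omit}
Let $\F$ be Kolmogorovian and $(r_n)$-adic. Let $Y$ be $\F_0$-measurable with values in a compact metric space, let $Q$ be cofinite, and let $\eps>0$. There is an instant $b_0$ such that every finite interval $J\subset(-\infty,b_0]$ satisfies
$$\delta(Y,Q\setminus J)\ge\delta(Y,Q)-\eps\,r_J.$$
\end{lemma}

\begin{proof}
By \eqref{peel} and statement 3 of lemma~\ref{comp}, we may replace $Y$ by one of its iterated conditional laws and assume that $Q=\Zm$. Set $Z_n=\pi_n\cdots\pi_0Y$, and call $E_n$ the space in which $Z_n$ takes its values. Thus $E_n$ is the space of probability measures on $E_{n+1}$. Write $\delta=\delta(Y,\Zm)$.

For $z\in E_n$, consider the Markov chain which starts at $z_n=z$ and in which $z_{j+1}$ is drawn from the measure $z_j$. For $m>n$, let $z^m$ be the law of $z_m$. By induction, $Z_n^m=\L(Z_m|\F_n)$. Using the product coupling at each step, one gets
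\begin{equation}\label{indep}
\rho(z,z')\le\iint\rho\;dz^m\,dz'^m\qquad\text{for }z,z'\in E_n.
\end{equation}

\emph{A bound on all distances at a remote time.} Fix $m$ such that $\disp Z_m\le\delta+\eps/2$. Let $J=[a,b]$ with $b+1<m$. For $y\in E_{b+1}$, set
$$h(y)=\tfrac12\disp Z_m+\rho(y^m,\L(Z_m)).$$
The right-hand side of \eqref{indep} is $1$-Lipschitz in each of the two measures. Therefore
$$g(y,y'):=h(y)+h(y')-\rho(y,y')\ge0\qquad\text{for }y,y'\in E_{b+1}.$$
Since $\F$ is Kolmogorovian, $Z_n^m\to\L(Z_m)$ almost surely as $n\to-\infty$. So there is an instant $b_0$ such that $2\E[h(Z_{b+1})]\le\delta+\eps$ whenever $b\le b_0$.

\emph{The effect of the omission.} For $\mu,\mu'\in E_b$, let
$$G(\mu,\mu')=\int h\,d\mu+\int h\,d\mu'-\rho(\mu,\mu').$$
This is the largest integral of $g$ against a coupling of $\mu$ and $\mu'$. Write $r=r_J$. Almost surely, $\L(Z_b|\F_{a-1})$ is an average of $r$ Dirac masses. So consider $z,z'\in E_{a-1}$ such that $z^b$ and $z'^b$ are the averages of the Dirac masses at $\mu_1,\ldots,\mu_r$ and at $\mu'_1,\ldots,\mu'_r$. Set
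$$\nu=z^{b+1}=\frac1r\sum_i\mu_i,\qquad\nu'=z'^{b+1}=\frac1r\sum_j\mu'_j.$$

Let $\lambda$ be a coupling of $\nu$ and $\nu'$. It is the sum of the measures
$$\lambda_{ij}(dy,dy')=\frac1{r^2}\,\frac{d\mu_i}{d\nu}(y)\,\frac{d\mu'_j}{d\nu'}(y')\,\lambda(dy,dy').$$
The marginals of $r\lambda_{ij}$ are bounded by $\mu_i$ and $\mu'_j$, so $r\lambda_{ij}$ is bounded by some coupling of $\mu_i$ and $\mu'_j$. Using $g\ge0$ and then \eqref{indep}, we obtain
$$G(\nu,\nu')\le\frac1r\sum_{i,j}G(\mu_i,\mu'_j)\le r\Big(\int h\,d\nu+\int h\,d\nu'-\rho(z,z')\Big).$$
Equivalently,
$$r\rho(z,z')\le\rho(\nu,\nu')+(r-1)\Big(\int h\,d\nu+\int h\,d\nu'\Big).$$

Apply statement 1 of lemma~\ref{comp} along $(-\infty,a-1)$, with $Z=Z_{a-1}$, $Z^*=\pi_{a-1}Z_{b+1}$ and $\varphi=(r-1)\E[h(Z_{b+1})|\F_{a-1}]$. We get
$$r\delta\le\delta(Y,\Zm\setminus J)+(r-1)(\delta+\eps),$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of the `only if' parts of theorem~\ref{thB}]
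Let $\F$ be non standard and $(r_n)$-adic. We may assume that $\F$ is Kolmogorovian, since otherwise no $\F_Q$ is standard. Take $Y$ with $\delta=\delta(Y,\Zm)>0$.

Suppose that $r_n$ does not tend to infinity in the first statement, or that $g_n$ does not in the second one. Then $r_J$ stays bounded along arbitrarily remote intervals $J$, of the form $\{n\}$ or $(n-g_n,n]$ respectively. By lemma~\ref{omit}, one can successively choose such intervals $J_1,J_2,\ldots$, each earlier than the previous one and not adjacent to it, so that
$$\delta(Y,\Zm\setminus(J_1\cup\cdots\cup J_k))>\delta/2\qquad\text{for all }k.$$
The set $Q=\Zm\setminus\bigcup_kJ_k$ is infinite. On each interval $[n,0]$ it coincides with one of the sets above. Hence $\delta(Y,Q)\ge\delta/2$, and $\F_Q$ is not standard.
\end{proof}

\subsection{Construction when $r_n\to\infty$}

The process has a main register $S_n$ and keeps a record of its recent innovations. At any instant, two copies can equalize their registers. Doing so almost always leaves a difference in their records, unless that instant is omitted. From time to time, the record is compressed and fed back into the register.

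\paragraph{Fingerprints}
For a word $x$ of length at most $2^m$ and a \emph{key} $\kappa$ in the field of size $2^{3m}$, set
$$f_m(x,\kappa)=(\kappa,P_x(\kappa)).$$
This is a word of length $6m$. If $x\ne x'$ have the same length, the equality $f_m(x,\kappa)=f_m(x',\kappa')$ confines $\kappa$ to a set of at most $2^m$ keys, which depends only on $x$ and $x'$.

\paragraph{Epochs}
Choose integers $20\le j_8<j_9<\cdots$ such that $r_n\ge100\cdot2^{30k}$ for all $n\le e_k:=-2^{j_k}$. For $k\ge8$, \emph{epoch $k$} is the interval $(e_{k+1},e_k]$. Set $s_k=3e_k/4$. For $k\ge9$, this instant lies in epoch $k-1$. For $n\le e_8$, set $l(n)=6k$ if $s_k\le n<s_{k-1}$. In epoch $k$ one has $6(k+1)\le l(n)\le6(k+2)$.

\paragraph{Innovations}
Let the $\xi_n$ be independent, with $\xi_n$ uniform on $\{0,\ldots,r_n-1\}$. In epoch $k$ we use only the $30k$ lowest binary digits of $\xi_n$. Any $p$ of these digits take prescribed values with probability at most $1.01\cdot2^{-p}$. Say that $\xi_n$ is \emph{regular} if $\xi_n<2^{30k}\lfloor2^{-30k}r_n\rfloor$. This has probability at least $0.99$, and changing the low digits of a regular value gives a regular value.

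Among the low digits, reserve the following disjoint groups, which use at most $21k+40\le30k$ digits:
\begin{itemize}
\item words $A_n$ and $V_n$ of length $l(n)$, and a word $U_n$ of length $l(n-1)$;
\item one \emph{key digit};
\item if $n=s_{k+1}$, a key $\kappa_{k+1}$ of length $3(k+1)$.
\end{itemize}

\paragraph{Records}
For $n<e_8$, working in the field of size $2^{l(n)}$, set
$$L_n=(U_{n+1},\,V_n+A_nU_{n+1}).$$
For $k\ge9$, the record $R_k$ is the list of the $L_n$ for $n$ in epoch $k$. We compress it in two phases.

In the first phase, $j$ runs from $j_{k+1}-1$ down to $j_k$. We apply $f_{2j}$ to the previous output, if there is one, followed by the $L_n$ with $-2^{j+1}<n\le-2^j$. This input is known at time $-2^j+1$, and its length is at most $12(j+1)+12(k+2)2^j\le2^{2j}$. The key is formed by the key digits of the next $6j$ instants.

In the second phase, $m$ runs from $2j_k-1$ down to $k$. We apply $f_m$ to the previous output, whose length is $6(m+1)\le2^m$. The key is formed by the next $3m$ key digits.

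The final output $H_k$ has length $6k$. It is known before time $s_k$, because $1+3j_k(2j_k+1)<2^{j_k-2}$.

\paragraph{The register}
For $n\le e_8$, the word $S_n$ has length $l(n)$ and satisfies
$$S_n=\begin{cases}f_k\big((S_{n-1},H_k),\kappa_k\big)+A_n&\text{if }n=s_k\text{ for some }k\ge9,\\ S_{n-1}+A_n&\text{otherwise.}\end{cases}$$
The input in the first line has length $12k+6\le2^k$. To obtain such a process, start the recursion from $0$ at time $-p$ and take a weak limit point of the joint laws of $(\xi,S)$ as $p\to\infty$. In the limit, $\xi_n$ is still independent of the past of $(\xi,S)$. So the natural filtration $\F$ of $(\xi,S)$ is $(r_n)$-adic.

\subsection{Proof of non standardness}

Consider a joining of $\F$. Say that a fingerprint \emph{fails} if its inputs in the two copies differ and its outputs agree. Each key is drawn after the corresponding input is known. So an application of $f_m$ fails with probability at most $2^m(0.505)^{3m}\le2^{-m}$. Set
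$$D_k=\{(S'_{e_k},R'_k)\ne(S''_{e_k},R''_k)\},\qquad k\ge9.$$
For large $k$, the variables $S'_{e_k}$ and $S''_{e_k}$ are independent, and their atoms are at most $1.01\cdot2^{-6k}$. Hence $\P[D_k]\to1$.

We now bound $\P[D_k\setminus D_{k-1}]$ for $k\ge10$. Suppose first that $A'_n\ne A''_n$ for some $n$ in epoch $k-1$, and consider the first such $n$. The equality $L'_n=L''_n$ forces $U'_{n+1}$ to take one particular value, which is known at time $n$. So this case contributes at most $1.01\cdot2^{-6k}\le2^{-k}$.

Suppose next that $A'_n=A''_n$ throughout epoch $k-1$, and that no fingerprint fails in the computation of $H_k$ and of $S_{s_k}$. On $D_k$, the two copies of $(S_{s_k-1},H_k)$ then differ. So do the two copies of $S_{s_k}$, and those of $S_{e_{k-1}}$. Thus $D_{k-1}$ occurs.

The fingerprints used for $H_k$ have distinct indices $m\ge k$. Therefore
$$\P[D_k\setminus D_{k-1}]\le2^{-k}+\sum_{m\ge k}2^{-m}+2^{-k}=2^{2-k}.$$
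It follows that $\P[D_9]\ge1-2^{-7}$ in every joining. So $\F$ is not I-cosy.

\subsection{Proof of standardness after acceleration}

Let $Q$ be infinite, with infinite complement. We may assume that $0\in Q$. The $\sigma$-field $\F_0$ is generated by the increasing union of the $\sigma$-fields $\sigma(\xi_n,S_n:n\ge m)$. To prove that $\F_Q$ is I-cosy, it is therefore enough to fix $m\le e_9$ and to find joinings in which the two copies of $(\xi,S)$ agree from time $m$ onwards with probability close to $1$.

Choose instants $n_1<\cdots<n_p<m$ outside $Q$. Let $k$ be the epoch of $n_1$, and take $n_0\in Q$ with $n_0\le e_{k+2}$. Take a first copy of the process, and an independent second copy up to time $n_0$. For $n>n_0$, set $\xi''_n=\xi'_n$, except when $n\in\{n_1,\ldots,n_p\}$ and $\xi'_n$ is regular. In that case we change two groups of digits. We choose $A''_n$ so that $S''_n=S'_n$, and we set
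$$V''_n=V'_n+(A'_n-A''_n)U'_{n+1}.$$

We check that this defines a joining of $\F_Q$. Let $q<\bar q$ be consecutive elements of $Q$, with $q\ge n_0$, and condition on both copies up to time $q$. Since $\bar q$ is none of $n_1,\ldots,n_p$, the block $(\xi''_n)_{q<n\le\bar q}$ is a function of $(\xi'_n)_{q<n\le\bar q}$. This function is a bijection. Indeed it preserves regularity, the keys and the $U_n$, so its inverse is given by the same rule with the two copies exchanged. Hence each of the two blocks is uniform and independent of $\F'_q\vee\F''_q$. So the second copy has the right law, and both copies are immersed in their joint filtration along $Q$.

By construction $L'_n=L''_n$ for $n>n_0$, and all the keys drawn after time $n_0$ agree. So $H'_i=H''_i$ for $9\le i\le k+1$. These are the only compressed records used from time $n_1$ onwards. Consequently, from the first $n_i$ at which $\xi'_{n_i}$ is regular, the two registers agree forever. Such an $n_i$ exists with probability at least $1-100^{-p}$. Since $p$ is arbitrary, $\F_Q$ is standard. This proves the first statement of theorem~\ref{thB}.

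\paragraph{The dyadic case}
Assume that $g_n\to\infty$. Cut $\Zm$ into consecutive finite intervals $B_i$, $i\le0$, whose lengths tend to infinity so slowly that all but finitely many intervals $(n-g_n,n]$ contain two consecutive $B_i$. Carry out the construction above with $r_i=2^{\#B_i}$, and reveal the binary digits of $\xi_i$ one at a time during $B_i$. This gives a dyadic filtration $\G$. It is not standard, since $\F$ is extracted from it.

Let $Q$ be infinite and disjoint from infinitely many intervals $(n-g_n,n]$. Then $Q$ is disjoint from $B_i\cup B_{i+1}$ for infinitely many $i$. Use such indices $i$ for $n_1,\ldots,n_p$ in the coupling above. Take any $n_0\le e_{k+2}$, and add $0$ and $\max B_{n_0}$ to $Q$. Each modification involves only digits revealed between two consecutive elements of $Q$. All the other digits revealed after $B_{n_0}$ are the same in both copies. So the same bijection argument gives a joining of $\G_Q$, and $\G_Q$ is standard. The proof of theorem~\ref{thB} is complete.\hfill$\square$

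\end{document}
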